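# Almost sure anomalous dissipation and sharp energy decay in the stochastic inviscid dyadic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the inviscid dyadic model with formally conservative transport noise, energy loss was known with positive probability, and exponential decay was known for small data. We prove that, for every nonzero initial condition, the energy is almost surely continuous, positive and strictly decreasing, and we find the exact exponential decay rate of its mean. We also determine, up to constants, the largest possible mean energy at each time. In particular, the mean energy is at most $C/t^2$, uniformly in the initial condition and in the noise intensity.

## 1. Introduction

Fix $\lambda>1$, and put $k_0=0$ and $k_n=\lambda^n$ for $n\ge1$. For $\sigma>0$ and independent Brownian motions $W_n$, consider

$$
\begin{aligned}
dX_n={}&(k_{n-1}X_{n-1}^2-k_nX_nX_{n+1})\,dt-\tfrac{\sigma^2}{2}(k_n^2+k_{n-1}^2)X_n\,dt\\
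&+\sigma k_{n-1}X_{n-1}\,dW_{n-1}-\sigma k_nX_{n+1}\,dW_n,\qquad n\ge1,
\end{aligned}\tag{1}
$$

with $X_0\equiv0$ and $X(0)=x\in\ell^2$. This is the Itô form of the Stratonovich model of Barbato, Flandoli and Morandin [1, 2], which formally conserves the energy $\mathcal E(t)=\frac12\|X(t)\|^2$.

Solutions have continuous adapted components. A solution is *bounded* if $\sup_t\|X(t)\|\le R$ a.s. for a constant $R$, and *energy controlled* if one can take $R=\|x\|$. An energy controlled weak solution exists and is unique in law ([1]; [2, Theorem 5]).

### Previous results

Put $\nu_n=\sum_{j\ge n}k_j^{-2}$ and $\nu_\infty=\sum_n\nu_n$. For $\sigma=1$ and $x\neq0$, the following is proved in [2].

* $P(\mathcal E(t)=\mathcal E(0))<1$ for all $t>0$. For every $\varepsilon>0$ there is $t$ with $P(\mathcal E(t)<\varepsilon)>0$.
* If $\nu_\infty\mathcal E(0)<1$, the energy decays exponentially, at rate at least $1/\nu_\infty$ almost surely and at least $(1-\sqrt{\nu_\infty\mathcal E(0)})^2/\nu_\infty$ in mean.
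* Under the same smallness condition, the Girsanov measure that linearizes (1) is equivalent to $P$ on the infinite time horizon. The general case is left open.

Barbato and Morandin [4] extended these conclusions to the GOY and Sabra models, again with positive probability and small data. To my knowledge, [2] remains the best dissipation result for (1); see the survey [5]. Pathwise uniqueness is listed as open in [1, 5].

For $\sigma=0$, decay like $t^{-2}$ is known for positive solutions [3], but the noise destroys positivity. Anomalous dissipation for two-dimensional fluid equations with rough transport noise has recently been studied in [7, 8]. Those papers do not cover (1).

### The new result

Let $G$ be the operator on $\ell^2$ with matrix $G_{nm}=\nu_{\max(n,m)}$, and set
$$\gamma=1/\|G\|.$$
We will see that $1/\nu_\infty<\gamma<1/\nu_1$.

**Theorem 1.** *Let $\lambda>1$ and $\sigma>0$. The energy controlled solution of (1) is strong and pathwise unique, and it has the following properties.*

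**(a)** *If $x\ne0$, then almost surely $\mathcal E$ is continuous, strictly positive and strictly decreasing on $[0,\infty)$, and $\int_s^t\sum_nk_n^2X_n^2\,dr=\infty$ for all $s<t$.*

**(b)** *There are $c,C>0$, depending only on $\lambda$, such that for all $t>0$*
$$
c\,(\sigma^4+t^{-2})\,e^{-\gamma\sigma^2t}\le\sup_{x\in\ell^2}E_x\mathcal E(t)\le C\,(\sigma^4+t^{-2})\,e^{-\gamma\sigma^2t}.
$$
*Also $E_x\mathcal E(t)\le C\mathcal E(0)e^{-\gamma\sigma^2t}$ for every $x$.*

**(c)** *For every $x\neq0$, the limit $\lim_{t\to\infty}e^{\gamma\sigma^2t}E_x\mathcal E(t)$ exists and lies in $(0,\infty)$. Almost surely, $\limsup_{t\to\infty}t^{-1}\log\mathcal E(t)\le-\gamma\sigma^2$.*

**(d)** *For every $x$, the linearizing Girsanov measure is equivalent to $P$ on $\mathcal F_\infty$.*

Part (b) gives
$$\sup_{\sigma>0}\ \sup_{x\in\ell^2}E_x\mathcal E(t)\le C/t^2 .$$
Thus the dissipation persists as $\sigma\to0$, where the Girsanov transformation degenerates, and it requires no sign condition on $x$. The rate $\gamma$ improves on [2] even for small data. It also shows that the rate $1/\nu_1$ suggested in [2, Remark 12] is too large. We do not claim that the almost sure rate in (c) is optimal.

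Part (a) rests on a sign symmetry and zero–one arguments. The main step for (b) is an $L^4$ bound on a random dissipation wavenumber (Proposition 6). Several tools are adapted from elsewhere:

* the Girsanov linearization and the second-moment equation [1, 2];
* negative norms for pathwise uniqueness [6];
* two-particle duality [9];
* a time-dependent dissipation wavenumber [10];
* linear functionals that detect the cascade, as in deterministic blow-up proofs [11].

## 2. Preliminaries and strong well-posedness

If $X$ solves (1) with intensity $1$, then $\sigma^2X(\sigma^2t)$ solves it with intensity $\sigma$ and rescaled Brownian motions. **We therefore take $\sigma=1$.** Constants $c,C$ depend only on $\lambda$ unless otherwise indicated.

Let $Y=Y^x$ be the energy controlled strong solution, constructed in [1], of the linear system
$$
dY_n=k_{n-1}Y_{n-1}\,dW_{n-1}-k_nY_{n+1}\,dW_n-\tfrac12(k_n^2+k_{n-1}^2)Y_n\,dt,\qquad Y(0)=x.\tag{2}
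$$
Put
$$Z_t=\exp\Big(-\sum_n\int_0^tX_n\,dW_n-\frac12\int_0^t\|X\|^2ds\Big).$$
Under $Z_t\,dP$, the process $X$ has the law of $Y$ on $[0,t]$ [1, 2].

Both $EZ_t^2$ and $EZ_t^{-1}$ are at most $e^{t\|x\|^2}$. In particular, $E|Z_t-1|\le\min\{2,(e^{\|x\|^2}-1)^{1/2}\}\le2\|x\|$ for $t\le1$. Hence, for $t\le 1$ and Borel $F\ge0$ bounded on balls,
$$
E_xF(X(t))\le e^{\|x\|^2/2}\big(E_xF(Y(t))^2\big)^{1/2},\tag{3}
$$
$$
|E_xF(X(t))-E_xF(Y(t))|\le2\|x\|\sup_{\|y\|\le\|x\|}F(y).\tag{4}
$$

Define
$$
D(t)=\|x\|^2-\|X(t)\|^2,\qquad T_n(t)=\|x\|^2-\sum_{m\le n}X_m^2(t)=D(t)+\sum_{m>n}X_m^2(t).
$$
Then $0\le T_n\le\|x\|^2$, and Itô's formula gives, for $n\ge0$,
$$
dT_n=\big[2k_nX_n^2X_{n+1}+k_n^2(X_n^2-X_{n+1}^2)\big]dt+2k_nX_nX_{n+1}\,dW_n.\tag{5}
$$
For $Y$, the same identity holds without the cubic term. We also use the symmetric difference operator
$$(Af)_n=k_n^2(f_{n+1}-f_n)-k_{n-1}^2(f_n-f_{n-1}).$$

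Let $w_n=\sum_{m\ge n}mk_m^{-2}\le Cnk_n^{-2}$ and $|z|_w^2=\sum_n w_nz_n^2$.

**Lemma 2.** *If $X,X'$ solve (1) with the same noise and are bounded by $R$, then*
$$E|X(t)-X'(t)|_w^2\le e^{C_Rt}\,|X(0)-X'(0)|_w^2.$$
*Every bounded solution of (2) satisfies*
$$
E\int_0^\infty\|Y(t)\|^2dt\le|x|_w^2.\tag{6}
$$

*Proof.* Put $\xi=X-X'$ and $w_n^M=\sum_{n\le m\le M}mk_m^{-2}$. Then $(Aw^M)_n$ equals $-1$ for $n\le M$, equals $M$ for $n=M+1$, and vanishes otherwise. The linear terms of (1) give $\xi_n^2$ the drift $(A\xi^2)_n$. Using only the equations with $n\le M$, we get
$$
E\sum_nw_n^M\xi_n^2(t)+E\int_0^t\sum_{n\le M}\xi_n^2\,ds\le|\xi(0)|_w^2+M\,E\int_0^t\xi_{M+1}^2\,ds+E\int_0^t\mathcal R\,ds.\tag{7}
$$
Here $\mathcal R$ bounds the nonlinear terms:
$$
\mathcal R=CR\sum_nw_nk_n|\xi_n|\big(|\xi_{n-1}|+|\xi_n|+|\xi_{n+1}|\big)\le CR\sum_nn\lambda^{-n}\xi_n^2\le\tfrac12\|\xi\|^2+C_R|\xi|_w^2.
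$$
The numbers $E\int_0^t\xi_{M+1}^2ds$ are summable in $M$, so the boundary term in (7) tends to zero along a subsequence. Pass to the limit and apply Gronwall's lemma. For (6), take $\xi=Y$ and $\mathcal R=0$. ∎

Thus both systems have pathwise uniqueness among bounded solutions. The Yamada–Watanabe theorem [12] gives strong existence for (1), and uniqueness in law in the bounded class. That class is stable under conditioning and time shifts, so the solutions are Markov. In particular, $\|X(t)\|\le\|X(s)\|$ a.s. for fixed $s\le t$, and likewise for $Y$. Uniqueness also gives $Y^{ax+by}=aY^x+bY^y$ a.s.

## 3. Proof of Theorem 1(a)

We work first with $Y$, in the augmented filtration of $W$.

**Lemma 3.** *Almost surely, $Y$ is continuous in $\ell^2$.*

*Proof.* Since $\sup_t\|Y^x(t)-Y^{x'}(t)\|\le\|x-x'\|$, we may assume that $x$ has finite support. For large $M$, let $Y^M$ solve the first $M$ equations of (2), with $Y^M_n=0$ for $n>M$. Its norm is nonincreasing. Apply (7) to $\xi=Y-Y^M$, for which $\xi_{M+1}=Y_{M+1}$ and $\mathcal R=0$. On a given interval $[0,t_1]$ we obtain a subsequence along which $Y_n^M\to Y_n$ for all $n$ and a.e. $(t,\omega)$.

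Write $y_n=(Y^M_n)^2$. For $n\le M$,
$$dy_n=(Ay)_n\,dt+d\mathcal M_{n-1}-d\mathcal M_n,$$
where the martingales $\mathcal M_j$ are orthogonal and $d\langle \mathcal M_j\rangle=4k_j^2y_jy_{j+1}dt$.

Let $\mathcal A$ be the generator of two particles on $\{1,2,\dots\}$, each crossing the bond $\{j,j+1\}$ at rate $k_j^2$, except that a jump onto the other particle has rate $3k_j^2$. For symmetric $f\ge0$, Itô's formula shows that $\Phi=\sum_{n,m} f(n,m)y_ny_m$ has drift
$$\sum_{n,m}\mathcal A(f1_{[1,M]^2})(n,m)\,y_ny_m\le\sum_{n,m}\mathcal Af(n,m)\,y_ny_m.$$

Take $\theta\in(0,1)$, and set $g_d=\theta^d$ for $d\ge1$ and $g_0=\theta+(\theta-\theta^2)/6$. Consider the function $g_{|n-m|}$ at a point $2\le n\le m=n+d$.

* If $d=0$, then $\mathcal Ag=-2(k_n^2+k_{n-1}^2)(g_0-g_1)$.
* If $d=1$, then $\mathcal Ag=-(k_{n+1}^2+k_{n-1}^2-k_n^2)(\theta-\theta^2)$.
* If $d\ge2$, then $\mathcal Ag=\theta^{d-1}(1-\theta)(r_--\theta r_+)$, where $r_+=k_m^2+k_{n-1}^2$ and $r_-=k_{m-1}^2+k_n^2$. Here $r_+-r_-\ge(1-\lambda^{-2})^2k_m^2$.

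For $\theta$ close to $1$, all three cases give $\mathcal Ag\le-ck_m^2g$. The total jump rate is at most $Ck_m^2$, and neighbouring values of $g$ are comparable. So, for $a>1$ close to $1$, the function $f(n,m)=a^{n+m}g_{|n-m|}$ satisfies $\mathcal Af\le0$ when $n,m\ge2$. When $\min(n,m)=1$, the computation differs only by the absence of jumps of rate $1$. Thus $\mathcal Af\le Cf$ everywhere.

It follows that $e^{-Ct}\Phi$ is a nonnegative supermartingale. Hence
$$\Theta_M=\sup_{t\le t_1}\sup_na^{2n}Y_n^M(t)^4$$
satisfies $P(\Theta_M>r)\le C_{x,t_1}/r$, uniformly in $M$. By Fatou's lemma, $\Theta=\liminf\Theta_M$, taken along our subsequence, is a.s. finite. Continuity of the components gives $a^{2n}Y_n(t)^4\le\Theta$ for all $n$ and all $t\le t_1$. So $\sum_nY_n^2$ converges uniformly on $[0,t_1]$. ∎

In particular, $\|Y\|$ is a.s. nonincreasing.

**Lemma 4.** *If $x\ne0$, then almost surely $\|Y\|$ is strictly positive and strictly decreasing.*

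*Proof.* Call a vector *full* if none of its coordinates vanishes. The occupation times formula gives
$$\int_0^\infty1_{\{Y_n=0\}}(k_{n-1}^2Y_{n-1}^2+k_n^2Y_{n+1}^2)\,dt=0.$$
Thus, for a.e. $(t,\omega)$, a zero coordinate has zero neighbours. By Fubini's theorem, there is a deterministic countable dense set $\mathcal T\subset(0,\infty)$ such that a.s. $Y(s)$ is zero or full for every $s\in\mathcal T$.

Equation (2) is invariant under changing the signs of $Y_n$, $W_{n-1}$ and $W_n$ simultaneously. Hence, if $y'=y-2y_ne_n$, the processes $\|Y^y\|$ and $\|Y^{y'}\|$ have the same law. When driven by the same noise, the solutions satisfy
$$
Y^y-Y^{y'}=2y_nY^{e_n}.\tag{8}
$$

*Positivity.* Choose $t_0>0$ with $P(Y^{e_1}(t_0)=0)\le\frac12$. If $y_1\ne0$, then (8) with $n=1$ gives
$$2P(Y^y(t_0)=0)-1\le P\big(Y^y(t_0)=Y^{y'}(t_0)=0\big)\le\tfrac12.$$
So $P(Y^y(t_0)=0)\le\frac34$ for every full $y$.

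Let $\zeta>0$ be the hitting time of $0$ by $Y^x$, and fix $t$. The martingale $s\mapsto P(\zeta\le t\mid\mathcal F_s)$ has a continuous version, because the filtration is Brownian. At times $s\in\mathcal T\cap[t-t_0,t]$, it equals $1$ on $\{\zeta\le s\}$. By the Markov property, it is at most $\frac34$ on $\{\zeta>s\}$. Continuity forces $P(t-t_0<\zeta<t)=0$. As $t$ is arbitrary, $\zeta=\infty$ a.s.

*Strict decrease.* Put $D^y(t)=\|y\|^2-\|Y^y(t)\|^2\ge0$. The parallelogram law and (8) give
$$2D^y+2D^{y'}=D^{y+y'}+4y_n^2D^{e_n}\ge4y_n^2D^{e_n}.$$
If $y$ is full, it follows from this and (6) that, for all $n$ and $t>0$,
$$2P(D^y(t)=0)-1\le P(D^{e_n}(t)=0)\le E\|Y^{e_n}(t)\|^2\le w_n/t.$$
Letting $n\to\infty$ gives $P(D^y(t)=0)\le\frac12$.

The events $\{D^y(t)=0\}$ increase as $t\downarrow0$. Their union belongs to $\mathcal F_{0+}$ and has probability at most $\frac12$. By Blumenthal's zero–one law, it is null. Finally, $Y^x(s)$ is a.s. full for each $s\in\mathcal T$. The Markov property gives $\|Y^x(t)\|<\|Y^x(s)\|$ for all $s\in\mathcal T$ and $t>s$, which suffices. ∎

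The laws of $X$ and $Y$ are equivalent on bounded time intervals, so Lemmas 3 and 4 hold for $X$.

For the last assertion of (a), fix rational $s<t$. On the event $\int_s^t\sum_nk_n^2X_n^2\,dr<\infty$, the integrated drift and the quadratic variation in (5) over $[s,t]$ tend to zero as $n\to\infty$. So $T_n(t)-T_n(s)\to0$ in probability on that event. But this difference converges a.s. to $D(t)-D(s)>0$. The event is therefore null, and (a) is proved.

## 4. A bound independent of the initial condition

We now know that $D$ is continuous and nondecreasing. For $N\ge1$, define
$$s_N(x)=k_N^{-4}\sum_n\min(k_n,k_N)^2x_n^2 .$$
This quantity compares the nonlinearity with the noise at shell $N$. Directly from the definition,
$$
\lambda^{-4}s_N\le s_{N+1}\le\lambda^{-2}s_N,\qquad k_n|x_n|\le k_N^2s_N^{1/2}\ \ (n\le N),\qquad\sum_{n\ge N}x_n^2\le k_N^2s_N\le\|x\|^2.\tag{9}
$$
With $\omega_n=\min(1,k_n^2/k_N^2)$, summation by parts gives
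$$
U_N:=s_N(X)+k_N^{-2}D=k_N^{-2}\Big(\omega_1\|x\|^2+\sum_{1\le n<N}(\omega_{n+1}-\omega_n)T_n\Big).
$$
We have $0\le\omega_{n+1}-\omega_n\le\omega_{n+1}\le\lambda^2\omega_n$. Estimating each term of (5) by (9), we obtain
$$
|\text{drift of }U_N|\le Ck_N^2(s_N+s_N^{3/2}),\qquad\frac{d\langle U_N\rangle}{dt}\le Ck_N^2s_N^2.\tag{10}
$$
These bounds remain valid if some of the cubic terms in (5) are deleted.

The next lemma shows that time spent with substantial energy beyond a shell where $s_N$ is bounded must be paid for by dissipation.

**Lemma 5.** *For $K\ge1$ and $0<\delta<1$, let*
$$\Gamma_N=\Big\{y:\ s_N(y)\le K,\ \sum_{n\ge N}y_n^2\ge\delta k_N^2\Big\}.$$
*Then, for every $x$,*
$$E_x\int_0^\infty\sum_{N\ge1}k_N^4\,1_{\Gamma_N}(X(t))\,dt\le C_{K,\delta}\|x\|^2.$$

*Proof.* We first find $\eta,c_1>0$, depending only on $K,\delta,\lambda$, such that
$$
E_x\int_0^{k_N^{-2}}1_{\{\eta\le s_N(X)\le2K\}}\,dD\ge c_1k_N^2\qquad\text{for }x\in\Gamma_N.\tag{11}
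$$

*Step 1: a test sequence.* Let $q=\lambda^{-1/2}$, and let $L\ge1$ be chosen below. Put $v_n=Lq^{n-N}$ and
$$h_n=e^{-v_n/(1-q)}\ \ (n\ge N),\qquad h_n=0\ \ (n<N),\qquad\mu=L^4k_N^2/24.$$
Then $h_n\uparrow1$. For $n\ge N$ we have $h_{n+1}/h_n=e^{v_n}$ and $1-h_{n-1}/h_n\le v_n/q$. Therefore
$$
(Ah)_n\ge k_n^2(e^{v_n}-1-\lambda^{-3/2}v_n)h_n\ge\tfrac1{24}k_n^2v_n^4h_n=\mu h_n.\tag{12}
$$
The inequality $(Ah)_n\ge\mu h_n$ is trivial for $n<N$.

*Step 2: linearizing the high shells.* Put $\eta=\frac\delta4e^{-L/(1-q)}$ and
$$\rho=k_N^{-2}\wedge\inf\{t:\ U_N(t)\ge2K\text{ or }s_N(X(t))\le\eta\}.$$
Let $\widetilde Z$ be the stochastic exponential of $-\sum_{n\ge\max(N-1,1)}\int X_n\,dW_n$, evaluated at $\rho$. The quadratic variation of this martingale at $\rho$ is at most $2K\lambda^2$, so $E\widetilde Z^2\le e^{2K\lambda^2}$. Under $d\widetilde P=\widetilde Z\,dP$, the cubic term in (5) disappears for $n\ge N-1$, up to time $\rho$.

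Put $u_n=\widetilde E\int_0^\rho e^{-\mu t}X_n^2\,dt$. For $n\ge N-1$,
$$
k_n^2(u_n-u_{n+1})=\widetilde E\Big[e^{-\mu\rho}T_n(\rho)+\mu\int_0^\rho e^{-\mu t}T_n\,dt\Big]-T_n(0).\tag{13}
$$
The right side is bounded by $\|x\|^2$, and $u_n\to0$. Hence $u_n=O(k_n^{-2})$.

Multiply (13) by $h_{n+1}-h_n$ and sum over $n\ge N-1$. The boundary term at infinity vanishes, so the left side becomes $\sum_n(Ah)_nu_n\ge\mu\sum_nh_nu_n$. On the right, $\sum_n(h_{n+1}-h_n)T_n=D+H$, where $H=\sum_nh_nX_n^2$. The integrals of $H$ cancel. Since $D$ is nondecreasing, we get
$$H(0)\le\widetilde ED(\rho)+\widetilde E\big[e^{-\mu\rho}H(\rho)\big].$$
Now $H(0)\ge4\eta k_N^2$ and $H\le k_N^2s_N$, so
$$
4\eta\le k_N^{-2}\,\widetilde ED(\rho)+\widetilde E\big[e^{-\mu\rho}s_N(X(\rho))\big].\tag{14}
$$

*Step 3: the exit term.* By (10), $\exp(\vartheta U_N-\mu t)$ is a $\widetilde P$-supermartingale up to $\rho$ whenever $C_K(\vartheta+\vartheta^2)\le L^4/24$. We may take $\vartheta=c_KL^2$. Since $U_N(0)\le K$,
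$$\widetilde E\big[e^{-\mu\rho};\,U_N(\rho)=2K\big]\le e^{-c_KKL^2}.$$
Considering the three ways of stopping, the last term of (14) is at most
$$\eta+2Ke^{-L^4/24}+2Ke^{-c_KKL^2}.$$
Since $\eta$ decays only exponentially in $L$, we can fix $L=L(K,\delta,\lambda)$ so that this is at most $2\eta$. Then $\widetilde ED(\rho)\ge2\eta k_N^2$. As $D(\rho)\le2Kk_N^2$, the Cauchy–Schwarz inequality gives
$$(2\eta k_N^2)^2\le e^{2K\lambda^2}\,2Kk_N^2\,ED(\rho).$$
This proves (11), because $\eta\le s_N(X)\le2K$ on $[0,\rho]$.

*Step 4: summation.* Now let $x$ be arbitrary. Apply (11) at time $t$ using the Markov property, and integrate in $t$. By Fubini's theorem,
$$c_1k_N^4\int_0^\infty P(X(t)\in\Gamma_N)\,dt\le E\int_0^\infty1_{\{\eta\le s_N(X)\le2K\}}\,dD.$$
By (9), at most $C_{K,\delta}$ indices $N$ satisfy $\eta\le s_N\le2K$ at any given time. Sum over $N$ and use $D\le\|x\|^2$. ∎

Define the dissipation wavenumber by
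$$\kappa(x)=k_{N(x)},\qquad N(x)=\max\{n\ge1:s_n(x)>1\},$$
with $N(x)=0$ if the set is empty. By (9), $\kappa(x)\le\|x\|$. If $N=N(x)\ge1$, then $1<s_N(x)\le\lambda^4$.

**Proposition 6.** *For every $x$,*
$$E_x\int_0^\infty\kappa(X(t))^4\,dt\le C\|x\|^2.$$

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[\lambda^2,\infty)$. Let
$$\Psi=\sum_nk_nX_n\,\chi(s_n(X)).$$
Only the finitely many $n$ with $k_n\le\|x\|$ contribute. Hence Itô's formula applies, and $|\Psi|\le C\|x\|^2$.

We evaluate the coefficients of $d\Psi$ at a given state, writing $N=N(X)$ and $\kappa=k_N$. They all vanish if $N=0$, so suppose that $N\ge1$. By (9), a term with $n<N$ contributes $k_n\,dX_n$, and a term with $n>N$ contributes nothing.

For the term $n=N$, use $ds_N=dU_N-k_N^{-2}dD$, the bounds (10), and $|X_{N-1}|+|X_N|+|X_{N+1}|\le C\kappa$. Its $dt$ coefficient, including the covariation terms, has absolute value at most
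$$C\kappa^3\big(|X_{N-1}|+|X_N|+|X_{N+1}|\big).$$
Its $dD$ coefficient is $-\kappa^{-1}X_N\chi'(s_N)$, which is bounded by $C$. Consequently the $dt$ coefficient $\mathcal B$ of $d\Psi$ satisfies
$$
E\int_0^t\mathcal B\,ds\le C\|x\|^2\qquad\text{for all }t.\tag{15}
$$

Put $a_n=k_nX_n$, so that $|a_n|\le\lambda^2\kappa^2$ for $n\le N$. With $c_0=\lambda-\lambda^{-1}>0$, the quadratic part of the drift from the terms $n<N$ is
$$\sum_{1\le n<N}(\lambda a_{n-1}^2-\lambda^{-1}a_na_{n+1})\ge c_0\sum_{n<N}a_n^2-\lambda(a_{N-1}^2+a_N^2).$$
Adding the linear drift and the term $n=N$ gives
$$
\mathcal B\ge c_0\sum_{n<N}a_n^2-C\sum_{n\le N+1}k_n^3|X_n|.\tag{16}
$$
In particular, $\mathcal B\ge-C\kappa^4$.

For an integer $J\ge1$, put $N'=\max(N-J,1)$ and $\tau=\kappa^{-1}(\sum_{n\ge N'}X_n^2)^{1/2}$. Since $s_N>1$, we have $\sum_{n<N}a_n^2\ge(1-\tau^2)\kappa^4$. Split the last sum in (16) at $N'$ to obtain
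$$\mathcal B\ge\kappa^4\big(c_0-c_0\tau^2-C\tau-C\lambda^{-2J}\big),$$
with $C$ independent of $J$.

Fix $J$ large and $\delta$ small, so that $\mathcal B\ge c_0\kappa^4/2$ whenever $\tau^2<\delta$. If instead $\tau^2\ge\delta$, then $X\in\Gamma_{N'}$ with $K=\lambda^{4J+4}$, and $\kappa\le\lambda^Jk_{N'}$. In all cases,
$$\mathcal B\ge\frac{c_0}2\kappa^4-C\sum_nk_n^4\,1_{\Gamma_n}(X).$$
Now apply (15) and Lemma 5. ∎

**Proposition 7.** *For every $x$ and $0<t\le1$, we have $E_x\|X(t)\|^2\le Ct^{-2}$. Moreover, $\sup_xE_x\|X(1)\|^p<\infty$ for every $p>0$.*

*Proof.* Fix $m\ge1$. Put $\ell=\sum_{1\le n<m}k_n^{-1/3}X_n$ and $b_n=k_n^{1/3}X_n$, with $b_0=0$. Then $|\ell|\le C\|x\|$. The quadratic part of the drift of $\ell$ is
$$
\lambda^{-1/3}\sum_{1\le n<m}(b_{n-1}^2-b_nb_{n+1})=\lambda^{-1/3}\Big[\frac12\sum_{n=0}^{m-1}(b_{n+1}-b_n)^2-b_{m-1}^2-\frac12b_m^2\Big].
$$
Since $b_n^2\le n\sum_{j<n}(b_{j+1}-b_j)^2$ and $\sum_nnk_n^{-2/3}<\infty$, the sum of squared differences is at least $c\sum_{n\le m}X_n^2$. By (9),
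$$b_{m-1}^2+b_m^2+\sum_{n>m}X_n^2\le Ck_m^{8/3}s_m,\qquad\sum_{n<m}k_n^{5/3}|X_n|\le Ck_m^{8/3}s_m^{1/2}.$$
The second bound controls the linear part of the drift.

Also $s_m\le1+\lambda^4\kappa^4/k_m^4$. Indeed, $s_m\le1$ for $m>N(X)$, and $k_m^4s_m$ is nondecreasing in $m$. Therefore
$$\text{drift of }\ell\ \ge\ c\|X\|^2-C\big(k_m^{8/3}+k_m^{-4/3}\kappa^4\big).$$
Proposition 6 and the monotonicity of the energy give
$$t\,E_x\|X(t)\|^2\le C\big(\|x\|+tk_m^{8/3}+k_m^{-4/3}\|x\|^2\big).$$
Choose the least $m\ge1$ with $k_m^4\ge\|x\|^2/t$. Then
$$
E_x\|X(t)\|^2\le C\Big(\frac{\|x\|}t+\Big(\frac{\|x\|^2}t\Big)^{2/3}+1\Big).\tag{17}
$$
Let $S=\sup_{0<t\le1}t^2E_x\|X(t)\|^2$, which is finite. Apply (17) on $[t/2,t]$, using the Markov property and Jensen's inequality. This gives $S\le C(S^{1/2}+S^{2/3}+1)$, so $S\le C$.

Finally, split $[0,1]$ into $j$ equal intervals. If $\|X(1)\|>r$, the norm exceeds $r$ at the end of each interval. The Markov property and Chebyshev's inequality give $P_x(\|X(1)\|>r)\le(Cj^2/r^2)^j$. Take $2j>p$. ∎

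## 5. The exact decay rate

We first treat the linear system. Write
$$G=\sum_jk_j^{-2}\,1_{[1,j]}\otimes1_{[1,j]}.$$
This operator is symmetric and strictly positive definite, with trace $\nu_\infty$. Its entries are positive and summable, so it maps $\ell^2$ boundedly into $\ell^1$. By the Perron–Frobenius theorem for compact operators, its top eigenvalue $1/\gamma$ is simple, with a strictly positive unit eigenvector $\varphi\in\ell^1$. Since $e_1$ is not an eigenvector and all eigenvalues are positive, $\nu_1=G_{11}<1/\gamma<\nu_\infty$.

Put
$$F_t(x)=E\|Y^x(t)\|^2,\qquad V(x)=\|\varphi\|_{\ell^1}\sum_n\varphi_nx_n^2.$$

**Lemma 8.** *We have $F_t(x)\le Ce^{-\gamma t}\|x\|^2$ and $EV(Y^x(t))=e^{-\gamma t}V(x)$. Moreover, $e^{\gamma t}F_t(x)\to V(x)$ as $t\to\infty$.*

*Proof.* Let $\pi_n(t)=EY_n^2(t)$. The linear version of (5) gives
$$k_j^2\int_0^t(\pi_j-\pi_{j+1})\,ds=\sum_{i\le j}\big(\pi_i(0)-\pi_i(t)\big).$$
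Divide by $k_j^2$ and sum over $j\ge n$ to get $\int_0^t\pi\,ds=G(\pi(0)-\pi(t))$.

Take an orthonormal basis with $G\varphi^j=\gamma_j^{-1}\varphi^j$ and $\varphi^1=\varphi$. Then $\langle\pi(t),\varphi^j\rangle=e^{-\gamma_jt}\langle\pi(0),\varphi^j\rangle$, which gives the identity for $V$. It also gives
$$e^{\gamma t}\pi(t)=G\sum_j\gamma_je^{-(\gamma_j-\gamma)t}\langle\pi(0),\varphi^j\rangle\varphi^j.$$
For $t\ge1$, the sum has $\ell^2$ norm at most $C\|x\|^2$, and it converges in $\ell^2$ to its first term as $t\to\infty$. Now use the boundedness of $G:\ell^2\to\ell^1$. For $t\le1$, use $F_t(x)\le\|x\|^2$. ∎

Almost sure dissipation forces high moments to decay faster than $e^{-\gamma t}$. This will show that the nonlinearity cannot change the rate.

**Lemma 9.** *There is $p\ge3$, depending only on $\lambda$, such that $E_x\|X(j)\|^p\le e^{-2\gamma j}\|x\|^p$ for all $x$ and all integers $j\ge0$. The same holds for $Y$.*

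*Proof.* The closed unit ball of $\ell^2$ is compact for $|\cdot|_w$. By (6) and linearity,
$$E\|Y^x(1)-Y^y(1)\|^2\le|x-y|_w^2.$$
So the functions $x\mapsto E\|Y^x(1)\|^p$ are continuous on this compact set. By Lemma 4, they decrease pointwise to zero as $p\to\infty$. Dini's theorem gives
$$m_p:=\sup_{\|x\|\le1}E\|Y^x(1)\|^p\longrightarrow0.$$
If $\|x\|\le R$, then (3) gives $E_x\|X(1)\|^p\le e^{R^2/2}m_{2p}^{1/2}\|x\|^p$. If $\|x\|>R$, then Proposition 7 gives
$$E_x\|X(1)\|^p\le\|x\|^{p-2}E_x\|X(1)\|^2\le CR^{-2}\|x\|^p.$$
Choose first $R$ and then $p$ large, and iterate using the Markov property. ∎

### Upper bounds in Theorem 1(b)

Put $\alpha_j=e^{\gamma j}E_x\|X(j)\|^2$ and $\beta_j=e^{\gamma j}E_x\|X(j)\|^3$. Use the inequality $r^3\le br^2+b^{3-p}r^p$ with $b=\varepsilon e^{-\gamma j/p}$. By Lemma 9, for every $\varepsilon>0$,
$$
\beta_j\le e^{-\gamma j/p}\big(\varepsilon\alpha_j+\varepsilon^{3-p}\|x\|^p\big).\tag{18}
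$$

For $0\le s\le1$ and $u\ge0$, the Markov property of $Y$, (4) and Lemma 8 give
$$|E_yF_u(X(s))-F_{u+s}(y)|\le Ce^{-\gamma(u+s)}\|y\|^3.$$
Telescope $E_xF_{t-s}(X(s))$ over $s=j,j+1,\dots,\lfloor t\rfloor,t$. For integers $0\le j\le t$, this gives
$$
e^{\gamma t}\Big|E_x\|X(t)\|^2-E_xF_{t-j}(X(j))\Big|\le C\sum_{j\le i<t}\beta_i.\tag{19}
$$
Take $j=0$ and use (18) with $\varepsilon=1$:
$$\alpha_m\le C\|x\|^2+C\sum_{i<m}e^{-\gamma i/p}\big(\alpha_i+\|x\|^p\big).$$
The discrete Gronwall lemma and the monotonicity of the energy yield
$$
E_x\|X(t)\|^2\le Ce^{-\gamma t}\big(\|x\|^2+\|x\|^p\big).\tag{20}
$$
Restart at time $1$ and use the moment bound of Proposition 7. Together with (20), this gives
$$E_x\|X(t)\|^2\le Ce^{-\gamma t}\min(1,\|x\|^2)\qquad(t\ge1).$$
For $t\le1$, use Proposition 7 and energy control. Both upper bounds in (b) follow.

### Proof of Theorem 1(c)

By (18) and (20), $\sum_i\beta_i<\infty$. For fixed $j$, Lemma 8 and dominated convergence give
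$$e^{\gamma t}E_xF_{t-j}(X(j))\to e^{\gamma j}E_xV(X(j)).$$
Letting $t\to\infty$ and then $j\to\infty$ in (19) shows that
$$\Lambda(x)=\lim_{t\to\infty}e^{\gamma t}E_x\|X(t)\|^2$$
exists and is finite.

We show that it is positive. For $0<\|x\|\le1$, use (20) and (18) with $\varepsilon=\|x\|$ to get $\sum_i\beta_i\le C\|x\|^3$. Then (19) with $j=0$ gives
$$
\Lambda(x)\ge V(x)-C_*\|x\|^3.\tag{21}
$$
After enlarging $C_*$, the right side is negative for $\|x\|>1$, so (21) holds for all $x$.

Fix $x\ne0$. Inequality (18) also holds for $Y$, so $e^{\gamma j}E\|Y^x(j)\|^3\to0$. By Lemma 8,
$$e^{\gamma j}E\big[V(Y^x(j))-C_*\|Y^x(j)\|^3\big]\longrightarrow V(x)>0.$$
Thus $P(\Lambda(Y^x(j))>0)>0$ for some $j$. By equivalence of the laws, the same is true for $X(j)$. The Markov property and dominated convergence now give
$$\Lambda(x)=e^{\gamma j}E_x\Lambda(X(j))>0.$$

For $\gamma'<\gamma$, the bound (20) shows that $\sum_je^{\gamma'j}\mathcal E(j)$ has finite mean, and so is a.s. finite. Monotonicity of the energy gives the almost sure statement in (c).

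### Lower bound in Theorem 1(b)

For $t\ge1/(2k_1^2)$, take $x=e_1$. Since $\Lambda(e_1)>0$ and the mean energy is nonincreasing, $E_{e_1}\|X(t)\|^2\ge ce^{-\gamma t}$.

For $t\le1/(2k_1^2)$, take $x=Re_1$ with $R=1/(4k_1t)$. The first equation of (1) gives
$$EX_1(t)\ge R-k_1R^2t-\tfrac12k_1^2Rt\ge R/2.$$
Hence $E_x\|X(t)\|^2\ge R^2/4=ct^{-2}$.

### Proof of Theorem 1(d)

By Girsanov's theorem and (6),
$$E[Z_t\log Z_t]=\tfrac12E\int_0^t\|Y^x\|^2ds\le\tfrac12|x|_w^2.$$
So $Z$ is uniformly integrable, and $Z_\infty\,dP$ is the unique extension of the measures $Z_t\,dP|_{\mathcal F_t}$ to $\mathcal F_\infty$. By (20), $\int_0^\infty\|X\|^2dt<\infty$ a.s. Therefore $\log Z_t$ has an a.s. finite limit, and $Z_\infty>0$ a.s. This completes the proof of Theorem 1. ∎
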